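# The exact sample-size threshold for support recovery in Gaussian sparse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with its exact constant, the number of observations needed to recover the support of a $k$-sparse vector in $\mathbb R^p$ under a standard Gaussian design. If every nonzero coefficient is at least $a$ times the noise level, the minimax threshold is

$$
n^*=k+\max\left\{\frac{2\log\binom pk}{\log(1+ka^2)},\ \frac{2(\sqrt{\log p}+\sqrt{\log k})^2}{a^2}\right\}.
$$

This holds for all $1\le k\le p/2$ and $a>0$. Above the threshold, one selector succeeds without knowing $k$, $a$ or the noise level. Below it, the worst-case success probability of every selector tends to zero. The proof starts from the beta-law analysis that Moreno, Girón and Casella used for Bayes factors of growing dimension.

## 1. Introduction

We observe $(X,Y)$, where

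$$Y=X\beta+\sigma\xi,$$

and $X\in\mathbb R^{n\times p}$ and $\xi\in\mathbb R^n$ have independent $N(0,1)$ entries. Let $\Theta(k,a)$ be the set of $\beta$ with exactly $k$ nonzero entries, each of absolute value at least $a\sigma$. There is no upper bound on the entries. The goal is to recover $S=\operatorname{supp}\beta$ exactly.

All limits are as $p\to\infty$. The parameters $n$, $a>0$ and $1\le k\le p/2$ are arbitrary functions of $p$. Put

$$
H=\log\binom pk,\qquad G=\frac{2H}{\log(1+ka^2)},\qquad L=\frac{2(\sqrt{\log p}+\sqrt{\log k})^2}{a^2},
$$

and let $m^*=\max(G,L)$ and $n^*=k+m^*$.

Write $\mathrm{RSS}(T)$ for the residual sum of squares of $Y$ on the columns $X_T$. Let $R_j=\min_{|T|=j}\mathrm{RSS}(T)$, and let $\hat S_j$ be a minimizer. Thus $\hat S_k$ is best subset selection.

### 1.1 Previous results

**Bounds up to constants.** Wainwright [2] proved that $\hat S_k$ succeeds when $n\ge C\max\{H,a^{-2}\log p\}$. Wang, Wainwright and Ramchandran [3] proved that every selector needs

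$$n\ge(1-o(1))\max\left\{k,\ G,\ \frac{2\log p}{\log(1+a^2)}\right\}.\tag{1}$$

Fletcher, Rangan and Goyal [4] showed that $\hat S_k$ needs $n\ge k-1+(2-o(1))a^{-2}\log p$. Under a side condition, Rahnama Rad [5] showed that a large constant multiple of (1) suffices.

**Exact constants in special regimes.** Jin, Kim and Rao [6] found the threshold for fixed $k$. Scarlett and Cevher [7] extended it to further scalings with discrete coefficients. For known equal amplitudes, $G$ appears as a threshold in user identification [8] and in approximate recovery [9]. The term $L$ comes from the Gaussian sequence model [10]. Gao and Zhang [11] and Ndaoud [12] obtained it in regression, in regimes where $k\log(p/k)=o(n)$.

**Unknown sparsity.** Ndaoud and Tsybakov [13] gave an adaptive polynomial-time selector at Wainwright's order. They list the phase transition for $a\gtrsim1$ as open. (Their question concerns orders of magnitude, which [5] supplies under its side condition.) Gao and Aragam [14] obtain Wainwright's order for correlated designs, given an upper bound on $k$ and a penalty tuned to the smallest coefficient.

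To my knowledge, the exact threshold was unknown even for $k=\sqrt p$ and $a=1$.

### 1.2 New results

**Theorem 1 (sharp threshold).** Fix $\varepsilon\in(0,1)$.

(a) Suppose that one of the following holds:

$$n\ge(1+\varepsilon)n^*,\tag{2}$$

$$k=o(p)\quad\text{and}\quad n-k\ge(1+\varepsilon)m^*.\tag{3}$$

Then $\sup_{\beta\in\Theta(k,a)}\mathbb P_\beta(\hat S_k\ne S)\to0$.

(b) Suppose that one of the following holds:

$$n\le(1-\varepsilon)n^*,\tag{4}$$

$$k=o(p)\quad\text{and}\quad n-k\le(1-\varepsilon)m^*.\tag{5}$$

Then $\sup_{\hat S}\inf_{\beta\in\Theta(k,a)}\mathbb P_\beta(\hat S=S)\to0$. The supremum is over all selectors, which may be randomized and may know $k,a,\sigma$.

Conditions (3) and (5) locate the excess $n-k$ sharply, even when it is negligible compared with $k$.

To define the adaptive selector, fix a sequence $\kappa=\kappa_p\to\infty$ with $\kappa=o(\log\log p)$. Put

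$$\theta=1-e^{-\kappa},\qquad \Lambda_c(d)=d\{\log(p/d)+c\kappa\},\qquad\Lambda_c(0)=0.$$

For $0\le i\le j\le J:=\min(n-1,p)$, let

$$
\tau(i,j)=\frac2\theta\left[\frac{\Lambda_3(i)+\Lambda_3(j-i)}{n-j}-\frac{\Lambda_3(i)}{n-i}\right],
$$

and set

$$\hat k=\min\{0\le i\le J:\ \log(R_i/R_j)\le\tau(i,j)\text{ for all }i<j\le J\}.$$

**Theorem 2 (adaptation at no cost).** Suppose that (2) holds, or that (3) holds and $\kappa=o(\log(p/k))$. Then

$$\max_{0\le k'\le k}\ \sup_{\beta\in\Theta(k',a)}\mathbb P_\beta(\hat S_{\hat k}\ne S)\to0.$$

Hence $n^*$ is also the threshold for vectors with *at most* $k$ nonzero entries, the class studied in [13].

**Examples.** Let $0<\alpha<1$.

- If $k=p^{\alpha+o(1)}$ and $a$ is fixed, then $n^*\sim(2/\alpha-1)k$. For $k=\sqrt p$ this is $3k$. The lower bound (1) gives $2k$, and the guarantees of [13, 14] require order $k\log p$.
- If $k=p^{\alpha+o(1)}$ and $ka^2\to s\in(0,\infty)$, then
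$$n^*\sim2k\log p\cdot\max\left\{\frac{1-\alpha}{\log(1+s)},\ \frac{(1+\sqrt\alpha)^2}{s}\right\}.$$
- If $k\sim\gamma p$ and $a^2\sim c(\log p)/p$, then $n^*\sim(\gamma+8/c)p$.

### 1.3 Method

Moreno, Girón and Casella [1] compare two nested linear models whose dimensions may be proportional to $n$. Their key idea is that the Bayes factor depends only on a ratio of residual sums of squares. This ratio is central beta under the smaller model and noncentral beta under the larger. Keeping its exact degrees of freedom reveals a boundary that the Schwarz approximation misses.

We apply this idea to exponentially many non-nested models, by comparing both $S$ and a competitor $T$ with $S\cap T$. The comparison involving $T$ is conditionally central beta, and the one involving $S$ is noncentral beta. We bound a moment of each and combine the bounds by Gallager's $\rho$-trick [15].

Several other ideas are borrowed. The power of the ratio in Lemma 3(a) is, up to normalization, a Bayes factor of Maruyama–George type [16]. Beta laws for projection decoders also appear in [4, 17]. The rule $\hat k$ is of Lepski type [18]. Proposition 9 uses the change of measure of Verdú and Han [19], which was applied to support recovery in [7].

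**Conventions.** By scaling, take $\sigma=1$. Write

$$m=n-k,\qquad s=ka^2,\qquad\lambda_\ell=\log(1+\ell a^2).$$

To prove a limit, it suffices to prove it along a further subsequence of any given subsequence. We use this to split into cases.

## 2. A finite-sample bound

In this section $m\ge1$, $\beta\in\Theta(k,a)$, and $\theta\in(0,1)$ is arbitrary.

**Lemma 3.** Let $D\subseteq S$ and $E\subseteq S^c$ have sizes $\ell$ and $d$, with $\nu:=m+\ell-d\ge1$. Put $A=S\setminus D$, $M=(m+\ell)/2$, and

$$U=\frac{\mathrm{RSS}(A\cup E)}{\mathrm{RSS}(A)},\qquad V=\frac{\mathrm{RSS}(S)}{\mathrm{RSS}(A)}.$$

Then:

(a) $\mathbb E[U^{-\theta\nu/2}\mid X_S,Y]\le(1-\theta)^{-d}$.

(b) $\mathbb EV^h\le(1+\|\beta_D\|^2)^{-Mh/(M+h)}$ for every $h>0$.

*Proof.* (a) The case $d=0$ is trivial. Otherwise condition on $(X_S,Y)$. The residual of $Y$ on $X_A$ is then a fixed nonzero vector in a space of dimension $m+\ell$. The projections of the columns of $X_E$ onto that space span a uniformly random $d$-dimensional subspace. Thus $U\sim\mathrm{Beta}(\nu/2,d/2)$.

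This law stochastically dominates $\mathrm{Beta}(\nu/2,d)$, whose moment of order $-\theta\nu/2$ is

$$\prod_{i=0}^{d-1}\frac{\nu/2+i}{(1-\theta)\nu/2+i}\le(1-\theta)^{-d}.$$

(b) The case $\ell=0$ is trivial. Otherwise put $b=\|\beta_D\|^2$. Given $X$, the variables $\mathrm{RSS}(S)$ and $\mathrm{RSS}(A)-\mathrm{RSS}(S)$ are independent. The first is $\chi^2_m$ and the second is noncentral $\chi^2_\ell$, as in [1, Lemma 1]. The noncentrality is the squared norm of the residual of $X_D\beta_D$ on $X_A$, and it has law $b\chi^2_{2M}$.

By the Poisson representation of the noncentral chi-square law, $V$ is a mixture of the laws $\mathrm{Beta}(m/2,\ell/2+K)$. The index $K$ is Poisson with random mean $b\chi^2_{2M}/2$, so it is negative binomial:

$$\mathbb P(K=j)=(1-z)^M\frac{(M)_j}{j!}z^j,\qquad z=\frac b{1+b}.$$

Here $(M)_j$ denotes the rising factorial. The beta moment formula gives

$$\mathbb E[V^h\mid K=j]=\mathbb E[V^h\mid K=0]\,\frac{(M)_j}{(M+h)_j}\le\frac{(M)_j}{(M+h)_j}.$$

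Let $c=M^2/(M+h)$. Since $M+h+c\ge2M$, we have $(M+i)^2\le(M+h+i)(c+i)$ for all $i\ge0$. Hence $(M)_j^2/(M+h)_j\le(c)_j$, and

$$\mathbb EV^h\le(1-z)^M\sum_{j\ge0}\frac{(c)_j}{j!}z^j=(1+b)^{-(M-c)}.$$

Finally, $M-c=Mh/(M+h)$. ∎

Let $\mathcal E(\ell,d,x)$ be the event that some $T$ with $|S\setminus T|=\ell$ and $|T\setminus S|=d$ satisfies $\mathrm{RSS}(T)\le e^x\,\mathrm{RSS}(S)$.

**Lemma 4.** Let $0\le\ell\le k$, $0\le d\le p-k$ and $\nu=m+\ell-d\ge1$. For all $x\in\mathbb R$ and $0<\rho\le1$,

$$
\log\mathbb P\,\mathcal E(\ell,d,x)\le\log\binom k\ell+\rho\left[\log\binom{p-k}d+d\log\frac1{1-\theta}+\frac{\theta\nu}2\left(x-\frac{\lambda_\ell}{1+\rho\nu/m}\right)\right].
$$

*Proof.* Fix $D=S\setminus T$. The event for this $D$ is that $U\le e^xV$ for some $E$. The variable $V$ is a function of $(X_S,Y)$. By Markov's inequality and Lemma 3(a), the conditional probability of the event given $(X_S,Y)$ is at most $\min(1,W)$, where

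$$W=\binom{p-k}d(1-\theta)^{-d}(e^xV)^{\theta\nu/2}.$$

Use $\min(1,W)\le W^\rho$, and apply Lemma 3(b) with $h=\rho\theta\nu/2$. We have $\|\beta_D\|^2\ge\ell a^2$ and $h/M\le\rho\nu/m$. Summing over $D$ gives the claim. ∎

## 3. Achievability

Take $\kappa$, $\theta$ and $\Lambda_c$ as in Section 1.2, with $p$ large enough that $\kappa\ge2$. For $c\ge1$, the function $\Lambda_c$ is increasing on $[0,p]$, and

$$\Lambda_c(u+v)\le\Lambda_c(u)+\Lambda_c(v)\le\Lambda_c(u+v)+u+v.\tag{6}$$

Indeed, the middle expression exceeds the first by $u+v$ times a binary entropy.

For $1\le\ell\le k$ put $g_\ell=\ell\log(ek/\ell)$. Then

$$\log\binom k\ell\le g_\ell\le k,\qquad\log\binom{p-k}d+d\log\frac1{1-\theta}\le\Lambda_2(d).\tag{7}$$

Finally, put

$$Q=\log(p/k)+4\kappa,\qquad\bar m=\max\left\{L,\frac{2kQ}{\lambda_k}\right\},\qquad F_\ell=\frac{m\Lambda_4(\ell)+\ell\Lambda_4(k)}{m+\ell}.$$

Note that $Q\to\infty$ and $g_\ell\le\Lambda_4(\ell)\le F_\ell\le\Lambda_4(k)=kQ$.

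The next lemma shows that intermediate numbers of errors create no further obstruction.

**Lemma 5.** (a) We have

$$\max_{1\le\ell\le k}\frac{2(\sqrt{\Lambda_4(\ell)}+\sqrt{g_\ell})^2}{\lambda_\ell}\le(1+o(1))\bar m.$$

(b) If $m\ge(1+\varepsilon)\bar m$, then

$$\max_{1\le\ell\le k}\frac{2(\sqrt{F_\ell}+\sqrt{g_\ell})^2}{m\lambda_\ell}\le\frac{1+o(1)}{1+\varepsilon}.$$

*Proof.* In each part let $\ell=\ell_p$ attain the maximum, and put $r=k/\ell\ge1$. We use the elementary bounds

$$\lambda_k\le r\lambda_\ell,\qquad\lambda_k\le\lambda_\ell+\log r.\tag{8}$$

(a) The maximum equals

$$\frac{2\ell}{\lambda_\ell}\left(\sqrt{Q+\log r}+\sqrt{1+\log r}\right)^2.$$

Along a subsequence, one of three cases holds.

- *The ratio $r$ is bounded.* The squared factor is $(1+o(1))Q$, and $\ell/\lambda_\ell\le k/\lambda_k$. The maximum is at most $(1+o(1))2kQ/\lambda_k$.
- *We have $\ell a^2\to0$.* Then $\ell/\lambda_\ell\sim a^{-2}$, and the squared factor is at most $(\sqrt{\log p+4\kappa}+\sqrt{1+\log k})^2$. The maximum is at most $(1+o(1))L$.
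- *We have $r\to\infty$, and $\lambda_\ell$ is bounded away from zero.* By (8), the maximum divided by $2kQ/\lambda_k$ is at most
$$\frac{4(1+\log r)}r\left(1+\frac{\log r}{\lambda_\ell}\right)\to0.$$

(b) Since $F_\ell\le\Lambda_4(\ell)+\ell kQ/m$ and $m\ge2kQ/\lambda_k$,

$$\frac{F_\ell-\Lambda_4(\ell)}{m\lambda_\ell}\le w:=\frac{\lambda_k^2}{4rQ\lambda_\ell}.$$

If $w\to0$, part (a) gives the claim.

Otherwise we may assume that $w$ is bounded away from zero. By (8), $w\le\lambda_k/(4Q)$, so $s\to\infty$. Fix $\delta\in(0,1)$. If $r\ge s^\delta$ along a subsequence, then

$$r\lambda_\ell=r\log(1+s/r)\ge s^\delta\log(1+s^{1-\delta}),$$

which forces $w\to0$, a contradiction. Thus $\log r=o(\lambda_k)$, and (8) gives $\lambda_\ell\sim\lambda_k$. Using $F_\ell\le kQ$ and $g_\ell\le k$, the maximum is at most $(1+o(1))2kQ/(m\lambda_k)$, as required. ∎

**Proposition 6.** If $m\ge(1+\varepsilon)\bar m$, then $\mathbb P_\beta(\hat S_k=S\text{ and }\hat k=k)\to1$ uniformly over $\Theta(k,a)$.

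*Proof.* The hypothesis gives $m\ge1$, so $k\le J$. Let $\eta=\varepsilon/2$ and

$$\rho_\ell=\max\{\eta,\sqrt{g_\ell/F_\ell}\}\in[\eta,1].$$

Expanding the product gives

$$(1+\rho_\ell)(F_\ell+g_\ell/\rho_\ell)\le(1+\eta)(\sqrt{F_\ell}+\sqrt{g_\ell})^2.$$

Since $\theta\to1$, Lemma 5(b) shows that for large $p$,

$$\frac{\theta m\lambda_\ell}{2(1+\rho_\ell)}\ge F_\ell+\frac{g_\ell}{\rho_\ell}\qquad(1\le\ell\le k).\tag{9}$$

We may also assume $\kappa\ge2/\eta$.

*Competitors of size $k-t$, with $t\ge0$.* Such a model $T\ne S$ omits $\ell$ true variables, where $\max(1,t)\le\ell\le k$. Apply Lemma 4 with

$$d=\ell-t,\qquad\nu=m+t,\qquad x=\tau(k-t,k),\qquad\rho=\rho_\ell m/\nu.$$

By (7) and the definition of $\tau$,

$$
\log\mathbb P\,\mathcal E\le g_\ell+\rho_\ell\left[\frac m\nu\Lambda_2(\ell-t)+\Lambda_3(t)+\frac t\nu\Lambda_3(k-t)-\frac{\theta m\lambda_\ell}{2(1+\rho_\ell)}\right].
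$$

Split $\Lambda_3(t)$ with weights $m/\nu$ and $t/\nu$. By (6), the first three terms in the bracket sum to at most

$$\frac m\nu\{\Lambda_3(\ell)+\ell\}+\frac t\nu\{\Lambda_3(k)+k\}\le F_\ell-(\kappa-1)\ell.$$

The last step uses $t/\nu\le\ell/(m+\ell)$. By (9), $\mathbb P\,\mathcal E\le e^{-\eta\kappa\ell/2}$. These events therefore have total probability at most

$$\sum_{\ell\ge1}(\ell+1)e^{-\eta\kappa\ell/2}\to0.$$

Suppose none of them occurs. The case $t=0$ gives $\hat S_k=S$, because $\tau(k,k)=0$. The cases $t\ge1$ give $\log(R_i/R_k)>\tau(i,k)$ for all $i<k$. Hence $\hat k\ge k$.

*Competitors of size $k+t\le J$, with $t\ge1$.* Put $u=t/m\in(0,1)$. Apply Lemma 4 with

$$d=\ell+t\le p-k,\qquad\nu=m-t,\qquad x=-\tau(k,k+t).$$

Here $\theta\nu x/2=-\Lambda_3(t)-u\Lambda_3(k)$. For $\ell=0$, the choice $\rho=1$ gives $\mathbb P\,\mathcal E\le e^{-\kappa t}$. For $\ell\ge1$, take $\rho=\rho_\ell$. By (6), (7) and (9),

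$$
\begin{aligned}
\frac{\log\mathbb P\,\mathcal E}{\rho_\ell}
&\le\frac{g_\ell}{\rho_\ell}+\Lambda_2(\ell)-\kappa t-u\Lambda_3(k)-(1-u)\left(F_\ell+\frac{g_\ell}{\rho_\ell}\right)\\
&\le-\kappa t+(1-u)\{\Lambda_2(\ell)-F_\ell\}+u\{k/\eta+\Lambda_2(k)-\Lambda_3(k)\}\\
&\le-\kappa t-\kappa\ell/2.
\end{aligned}
$$

These events have total probability at most $\sum_{t\ge1,\,\ell\ge0}e^{-\eta\kappa(t+\ell/2)}\to0$. If none occurs, then $\log(R_k/R_j)\le\tau(k,j)$ for all $k<j\le J$. Hence $\hat k\le k$. ∎

**Proof of Theorems 1(a) and 2.** Since $H\ge k\log(p/k)$, we have $\bar m\le m^*+8k\kappa/\lambda_k$. We claim that

$$k\kappa/\lambda_k=o(k+L).\tag{10}$$

If $s\ge\sqrt{\log p}$, the left side is at most $2k\kappa/\log\log p=o(k)$. Otherwise use $L\ge2k(\log p)/s$ and $s/\log(1+s)\le1+s$. The left side is then at most $L\kappa(1+s)/(2\log p)=o(L)$. This proves (10).

Under (2), it follows that $m\ge(1+\varepsilon/2)\bar m$ for large $p$. The same holds under (3) when $\kappa=o(\log(p/k))$, because then $k\kappa/\lambda_k=o(G)$. Proposition 6 applies in both cases.

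The selector $\hat S_k$ does not involve $\kappa$. To analyse it under (3), we may therefore choose $\kappa=\min\{\log\log p,\log(p/k)\}^{1/2}$. This proves Theorem 1(a).

For Theorem 2, it remains to treat smaller supports. Write $\bar m(k')$ for $\bar m$ computed at sparsity $k'$. Since $L$ increases with $k$, Lemma 5(a) gives $\bar m(k')\le(1+o(1))\bar m(k)$ uniformly in $1\le k'\le k$. So $n-k'\ge(1+\varepsilon/4)\bar m(k')$ for large $p$, and Proposition 6 applies along every sequence $k'$. For $k'=0$, only the events with $\ell=0$ arise, and their total probability is at most $\sum_{t\ge1}e^{-\kappa t}\to0$. ∎

## 4. The converse

Let

$$\mathcal P(n)=\sup_{\hat S}\inf_{\beta\in\Theta(k,a)}\mathbb P_\beta(\hat S=S).$$

This is nondecreasing in $n$, because observations can be discarded.

We first show that each unrestricted coefficient costs one observation.

**Lemma 7.** Let $1\le\ell\le k$ and $N=n-k+\ell\ge0$. Consider the *reduced problem* with $N$ observations, $p-k+\ell$ variables and coefficient vector $a\mathbf 1_{S'}$, where $S'$ is a uniformly random set of size $\ell$. Then $\mathcal P(n)$ is at most the Bayes probability of recovering $S'$.

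In particular, $\mathcal P(n)\le1/(p-k+1)$ if $n<k$.

*Proof.* Let $A$ consist of the first $k-\ell$ coordinates and $B$ of the others. Use the prior $\beta_A=vZ$, $\beta_B=a\mathbf 1_{S'}$, where $Z$ is standard Gaussian. Keep $p$ fixed and let $v\to\infty$. Then $\mathbb P(\beta\in\Theta(k,a))\to1$.

Choose an orthogonal matrix $(O_1,O_2)$, depending only on $X_A$, such that $O_1$ spans the column space of $X_A$. The data are equivalent to

$$X_A,\quad O_1^\top X_B,\quad O_1^\top Y,\quad O_2^\top X_B,\quad O_2^\top Y.$$

The last two items form a sample from the reduced problem. Moreover,

$$O_1^\top Y=vO_1^\top X_AZ+O_1^\top(X_B\beta_B+\xi),$$

and $O_1^\top X_A$ is almost surely invertible.

Conditionally on $(X,\xi,S')$, deleting the second summand amounts to shifting $Z$ by a vector of size $O(1/v)$. By dominated convergence, the deletion changes the joint law of $S'$ and the data by $o(1)$ in total variation. After the deletion, the first three items are independent of $(S',O_2^\top X_B,O_2^\top Y)$. They therefore do not help to recover $S'$, which proves the first assertion.

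If $n<k$, take $\ell=k-n$. Then $N=0$, and the Bayes success probability is $1/\binom{p-k+\ell}\ell\le1/(p-k+1)$. ∎

**Proposition 8.** Fix $\delta\in(0,1)$. If $L\ge(1+\delta)G$ and $n-k\le(1-\delta)L$, then $\mathcal P(n)\to0$.

*Proof.* We have

$$\frac1{1+\delta}\ge\frac GL\ge\frac s{\log(1+s)}\cdot\frac{\log(p/k)}{(\sqrt{\log p}+\sqrt{\log k})^2}.$$

The first factor on the right is at least $1$. The second tends to $1$ along any subsequence on which $k$ is bounded. Hence $k\to\infty$.

Since $p\ge2k$, the second factor is at least $\log2/(4\log(2k))$. So $s/\log(1+s)=O(\log k)$, which gives $s=O(\log^2k)$. It follows that $a\to0$ and that $L\ge2k(\log k)/s\ge ck/\log k$ for a constant $c>0$.

By monotonicity, assume $n-k=\lfloor(1-\delta)L\rfloor$. Apply Lemma 7 with $\ell=\lceil k/\log^2k\rceil$. Then $\ell=o(L)$, so $N\sim(1-\delta)L$. Also $\log\ell\sim\log k$.

In the reduced problem, the Bayes rule minimizes $\|Y-aX\mathbf 1_T\|^2$ over $|T|=\ell$. The variables $Z_j=\langle X_j,\xi\rangle/\|\xi\|$ are independent standard Gaussians. Let $i$ minimize them over $S'$, and let $j$ maximize them over the other $p-k$ indices. By the usual asymptotics of Gaussian maxima,

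$$\Delta:=Z_j-Z_i=(1+o_P(1))\left(\sqrt{2\log p}+\sqrt{2\log k}\right)=(1+o_P(1))a\sqrt L.$$

Given $\xi$, the components of the columns orthogonal to $\xi$ are independent of the $Z$'s, and hence of the choice of $i$ and $j$. Since $a\to0$,

$$\|X_i-X_j\|^2=\Delta^2+2\chi^2_{N-1}=(2+o_P(1))N.$$

Replacing $i$ by $j$ in $S'$ changes the objective by

$$a^2\|X_i-X_j\|^2-2a\|\xi\|\Delta=2a^2L\left\{(1-\delta)-\sqrt{1-\delta}+o_P(1)\right\}.$$

This is negative with probability tending to one, in which case the Bayes rule fails. ∎

**Proposition 9.** Fix $\delta\in(0,1)$. If $k=o(p)$ and $n-k\le(1-\delta)G$, then $\mathcal P(n)\to0$.

*Proof.* By monotonicity, assume $m=\lfloor(1-\delta)G\rfloor\ge0$. Then $m\lambda_k/2\le(1-\delta)H$. Also $k=o(H)$, because $k=o(p)$.

Take $S$ uniform, with a prior on $\beta_S$ specified below. Let $f_S(y\mid X)$ be the resulting density of $Y$ given $(S,X)$. For a positive probability density $\psi$ on $\mathbb R^n$, put

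$$I=\log\frac{f_S(Y\mid X)}{\psi(Y)}.$$

For every selector and every $t$,

$$\mathbb P(\hat S=S,\ I\le t)\le e^{-H}\,\mathbb E\sum_{|T|=k}\int\mathbb P(\hat S=T\mid X,y)\,e^t\psi(y)\,dy\le e^{t-H}.$$

Take $t=(1-\delta/2)H$. It then suffices to choose the prior and $\psi$ so that

$$I\le m\lambda_k/2+o_P(H).\tag{11}$$

*Case 1: $s$ is bounded.* Take $\beta=a\mathbf 1_S$, and let $\psi$ be the density of $N(0,(1+s)I_n)$. Then

$$I=\frac{n\lambda_k}2+\sum_{i=1}^n\frac12\left(\frac{Y_i^2}{1+s}-\xi_i^2\right).$$

The summands are independent and centered, with variance $s/(1+s)\le\lambda_k$. Since $k\lambda_k=o(H)$, we have $n\lambda_k=m\lambda_k+o(H)=O(H)$. The sum is therefore $O_P(\sqrt H)$, and (11) follows.

*Case 2: $s\to\infty$.* Now $m\le2H/\lambda_k=o(H)$, so $n=o(H)$. Take $\beta_S$ uniform on $[a,2a]^k$, and let $\psi$ be the density of $N(0,sI_n)$. Extending the integral over $\beta_S$ to all of $\mathbb R^k$ gives

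$$f_S(y\mid X)\le a^{-k}(2\pi)^{-m/2}\det(X_S^\top X_S)^{-1/2}.$$

Consequently,

$$I\le\frac m2\log s+\frac k2\log(2\pi)+\frac12\log\frac{k^k}{\det(X_S^\top X_S)}+\frac{\|Y\|^2}{2s}.$$

The last term is $O_P(n)$, since $\mathbb E\|Y\|^2\le n(1+4s)$.

By Gram–Schmidt, the determinant is a product of variables with laws $\chi^2_{m+1},\dots,\chi^2_{m+k}$. Since $\sup_{j\ge1}\mathbb E|\log(\chi^2_j/j)|<\infty$,

$$\log\det(X_S^\top X_S)\ge\log k!-O_P(k)=k\log k-O_P(k).$$

Thus $I\le m\lambda_k/2+O_P(n)$, which gives (11). ∎

**Proof of Theorem 1(b).** Assume (5). Along a subsequence, either $L\ge(1+\varepsilon)G$ or $m^*\le(1+\varepsilon)G$. In the first case Proposition 8 applies. In the second, $n-k\le(1-\varepsilon^2)G$, and Proposition 9 applies.

Now assume (4), which says that

$$n-k\le(1-\varepsilon)m^*-\varepsilon k.$$

If $k=o(p)$, then (5) holds. If $n<k$, then Lemma 7 applies. We may therefore assume that $n\ge k$ and that $k/p$ is bounded away from zero.

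The first assumption gives $m^*\ge\varepsilon k$. The second gives $H=O(k)$, so (10) yields

$$G=O(k/\lambda_k)=o(k+L)=o(m^*).$$

Hence $m^*=L$ for large $p$, and $G=o(L)$. Proposition 8 completes the proof. ∎

## 5. Scope

The selectors use exhaustive search, and no claim is made about polynomial-time algorithms or correlated designs. When $k$ is proportional to $p$, Theorem 1 determines the threshold for $n$ to first order. It does not determine the constant in the excess $n-k$ in that regime when the excess is $o(k)$.
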